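# Maxwell's rule for interface depinning: the Leschhorn model at large but finite range

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine the depinning threshold of the Leschhorn model in finite dimension, in the limit where the range $R$ of the elastic interactions diverges. For interfaces of dimension $D\ge2$ and any bounded disorder the limit is explicit. It follows from a Maxwell construction and in general lies below the threshold of the infinite-range model. Between the two values the velocity is positive but exponentially small in $R^D$. For a line with uniform disorder the threshold stays strictly between them.

PACS numbers: 64.60.Ht, 05.70.Ln, 68.35.Ct

Keywords: depinning; Leschhorn model; Kac limit; Maxwell construction; nucleation.

## 1 Introduction

An elastic interface in a random medium moves only when the driving force exceeds a threshold [1], which can seldom be calculated. An exception is the infinite-range version of Leschhorn's automaton [2], solved by Vannimenus and Derrida [3]. For uniform disorder of strength $g$ and no external force they found a transition at $g_c=2.38006\ldots$, where the velocity vanishes as $(g_c-g)^{1/2}$. This singularity is due to the discreteness of the heights, and the review [4] ends by asking whether such lattice effects survive for long-range interactions in finite dimension.

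I study this question for interactions of large but finite range $R$. Lattice effects do survive, but the threshold does not approach its infinite-range value. That value is the *maximum* of a periodic force curve, whereas for an interface of dimension $D\ge2$ the threshold tends to the *mean* of the same curve. In the example above the transition moves to $g_M\simeq2.430$. For $D=1$ neither value is correct.

The equilibrium analogue is the Lebowitz–Penrose theorem [5]. The closest dynamical analogue is threshold saturation in spatially coupled recursions [6,7], recently extended by Kasai to bounded seeds in any dimension [8]. There the recursion is deterministic and the seed is put in by hand. That rare regions can supply seeds and pre-empt a spinodal was argued for the random-field Ising model in [9]. The difficulty here is that the disorder supplies obstacles as well as seeds, the obstacles may be exponentially more numerous, and one obstacle may hold back many layers.

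## 2 Thresholds and bounds

The interface has integer heights $u(x,t)$ on a $D$-dimensional cubic lattice, with $u(x,0)=0$. The elastic force is $Ju-u$, where $J$ is an average with non-negative, even, translation-invariant weights. The pinning forces $\xi_x(k)$, written $-g\eta$ in [4], are independent and identically distributed, with $|\xi|\le g$ and essential infimum $\xi_-$. Put $w=Ju+F$, where $F$ is the external force. The dynamics is

$$u(x,t+1)=\begin{cases}u(x,t)+1&\text{if } w(x,t)>u(x,t)+\xi_x(u(x,t)),\\ u(x,t)&\text{otherwise.}\end{cases}\tag{1}$$

It preserves the order between interfaces (the no-passing rule [3]) and is monotone in $F$. Let $F_{\rm pin}$ be the supremum of the forces for which $u(0,t)$ is almost surely bounded. Let $F_{\rm bal}\ge F_{\rm pin}$ be the infimum of those for which $\liminf u(0,t)/t>0$ almost surely.

Following [1,4], consider the first point where a site can stop under a given $w$:

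$$S_x(w)=\min\{k\in\mathbb Z:\ k+\xi_x(k)\ge w\}.$$

It is non-decreasing in $w$, lies in $[w-g,w+g+1]$, and depends only on the $\xi_x(k)$ with $|k-w|\le g+1$. Let $M=\max_{l\ge0}(\xi_0(-l)-l)$. Since $P(S_x(w)>k)=P(k+M<w)$,

$$m(w):=E\,S_x(w)=E\lceil w-M\rceil .$$

The force curve $\varphi(w)=w-m(w)$ has period one. The self-consistency condition of the infinite-range model reads $F=\varphi(w)$, so the threshold of [3,4] is the first of the numbers

$$F_{MF}=\sup\varphi,\qquad F_M=\int_0^1\varphi(w)\,dw=EM-\tfrac12,\qquad F_*=\max(F_M,\xi_-).\tag{2}$$

By *uniform disorder* I mean the uniform law on $[-g,g]$ with $g>1/2$. If $\Phi$ is its distribution function, then $P(M<y)=\prod_{l\ge0}\Phi(y+l)$. This is piecewise polynomial, strictly convex on each piece of $[-g,g-1]$, and linear with slope $1/(2g)\ne1$ on $[g-1,g]$. Since $m'$ is the periodized density of $M$, the function $m$ is Lipschitz and strictly increasing, and $\varphi$ is piecewise polynomial and constant on no interval. Hence $F_M<F_{MF}$. Also $F_M\ge-\frac12>\xi_-$, and

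$$F_*=F_M=g-\frac12-\sum_{n\ge0}\int_0^1\prod_{i=0}^n\Big(1-\frac{s+i}{2g}\Big)_+ds .\tag{3}$$

The only zero of (3) is $g_M\simeq2.430$.

Rigorous work on related finite-dimensional models gives pinning at small force [10], positive velocity at large force [11], and finite-size criteria for ballistic motion [12,13]. For a nearest-neighbour line, Dondl, Jesenko and Scheutzow [14] obtained a pinning condition involving a maximum like $M$. To my knowledge the large-range limit of the threshold has not been identified.

The following bound holds in every dimension and for every $J$, including the contact-line kernel. It rests on the classical identification of the pinning force with a dissipated energy [15].

**Proposition 1.** $F_{\rm pin}\ge F_*$.

*Proof.* If $F\le\xi_-$ no site moves. Let $F<F_M$. When the origin moves from $k$ to $k+1$, the non-decreasing quantity $w(0,t)$ has exceeded all previous barriers. Thus $w>k+M_k$, where $M_k=\max_{0\le l\le k}(\xi_0(k-l)-l)$.

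Write $u,u'$ for two successive configurations and $v=u'-u\ge0$. They are bounded stationary fields and $J$ is even, so at the origin

$$2E[v\,Ju]=E[u'Ju']-E[uJu]-E[vJv]\le E[u'Ju']-E[uJu].$$

Sum over time and use $E[uJu]\le Eu^2=2E\sum_{0\le k<u}(k+\frac12)$. This gives

$$E\,Y_{u(0,t)}\le0,\qquad Y_n=\sum_{0\le k<n}\big(M_k-\tfrac12-F\big).$$

The terms of $Y_n$ are bounded and finitely dependent, and for $k\ge2g$ their mean is $2\epsilon:=F_M-F$. Hoeffding's inequality, applied to residue classes of $k$, gives $C:=E\sup_n(\epsilon n-Y_n)<\infty$. Hence $Eu(0,t)\le C/\epsilon$ for all $t$. ∎

## 3 An asymptotically solvable model

### 3.1 The finite-range Leschhorn model

Measure lengths in units of the range, so that the sites form $R^{-1}\mathbb Z^D$ with $R$ an integer. Fix a continuous even probability density $j$ supported in the unit ball, and let

$$Ju(x)=\sum_y j(y)\,u(x+y)\Big/\sum_y j(y).$$

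Constants $c,C>0$ may depend on $D$, $j$, $F$ and the disorder law, but not on $R$. The range is always taken large after the constants have been chosen.

**Theorem 2.** *If $D\ge2$, then for any bounded disorder*

$$\lim_{R\to\infty}F_{\rm pin}=\lim_{R\to\infty}F_{\rm bal}=F_* .$$

*For $F_*<F<F_{MF}$ and large $R$, almost surely*

$$e^{-CR^D}\le\liminf_{t\to\infty}\frac{u(0,t)}t\le\limsup_{t\to\infty}\frac{u(0,t)}t\le e^{-cR^D}.\tag{4}$$

*For $F>F_{MF}$ the lower limit is at least $c$.*

**Theorem 3.** *If $D=1$ and the disorder is uniform, then*

$$F_M<\liminf_{R\to\infty}F_{\rm pin}\le\limsup_{R\to\infty}F_{\rm bal}<F_{MF}.$$

It is convenient to follow $w$ rather than $u$. Put $B=g+|F|+1$. The elastic force changes by at most one per step. It cannot increase when it exceeds $B-1$, because the site then moves, and it cannot decrease when it is below $1-B$. Thus $|Ju-u|\le B$ at all times.

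After time $t$, site $x$ moves at every step until it has reached $S_x(w(x,t))$, which takes at most $\tau=\lceil2B\rceil$ steps. Therefore

$$w(\cdot,t+\tau)\ge\mathcal Tw(\cdot,t),\qquad \mathcal T\psi:=\max\big(\psi,\ JS(\psi)+F\big).\tag{5}$$

The map $\mathcal T$ is non-decreasing in $\psi$, non-increasing in the $\xi$'s, and satisfies $\mathcal T\psi\ge J\psi-B+1$. The value $\mathcal T^t\psi(x)$ depends only on the data and the disorder in the ball $B(x,t)$. For deterministic $\psi$, Hoeffding's inequality gives

$$P\big(|JS(\psi)(x)-Jm(\psi)(x)|>\delta\big)\le2e^{-c\delta^2R^D}.\tag{6}$$

I call an affine function $a$ a *plane*, and say that it is *lifted by $h$ at $x$ in time $t$* if $\mathcal T^ta(x)\ge a(x)+h$.

### 3.2 Planes, steps and nuclei

Maxwell's rule enters through a deterministic lemma. Its potential identity, and the later passage from half-spaces to balls, are the method of [7,8], adapted here to a periodic response.

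Let $f$ be Lipschitz and strictly increasing, and suppose that $\gamma(w)=f(w)-w$ has period one and mean $\mu>0$. Put

$$\mathcal C\chi=\max(\chi,\ j*f(\chi)),\qquad G(w)=\int_0^w\gamma\,df .$$

Then $G(w+1)-G(w)=\mu$, so $G-\mu f$ is periodic. Let $b$ be a point where it is maximal. Then $\gamma(b)=\mu$, and $G(w)<G(b)$ for all $w<b$.

**Lemma 4.** *(i) If $a$ is a non-constant plane, $\mathcal C^ta\to+\infty$ pointwise.*

*(ii) If $\chi$ equals $b$ on a half-space and a smaller constant elsewhere, then $\lim_t\mathcal C^t\chi>b$ everywhere. This remains true if $f$ is replaced by $\bar f=f(\min(\cdot,b))$.*

*Proof.* The iterates are non-decreasing functions of one coordinate $s$, on which $j$ acts through an even bounded density. Let $z(s)$ be non-decreasing and Lipschitz. Integrate over $\mathbb R$ if $z$ is bounded, or over one period if $z(s+L)=z(s)+1$. In both cases

$$\int[z(s+y)+z(s-y)-2z(s)]\,dz(s)=-\tfrac12\int d\,[z(s+y)-z(s)]^2=0,$$

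and so

$$\int(j*z-z)\,dz=0.\tag{7}$$

(i) The limit $\chi_\infty$ satisfies $\chi_\infty(s+L)=\chi_\infty(s)+1$ for some $L>0$, so it is finite everywhere or nowhere. Suppose it is finite. Then $\omega=j*f(\chi_\infty)$ is Lipschitz and $\omega\le\chi_\infty$, whence $\omega\ge j*f(\omega)$. With $z=f(\omega)$, identity (7) gives $0\le\int(\omega-z)\,dz=-\mu$, a contradiction.

(ii) It suffices to treat $\bar f$, for which the limit is bounded. Define $\omega$ and $z$ in the same way from $\bar f$. Here $\omega(+\infty)=f(b)>b$. With $\alpha=\min(\omega(-\infty),b)$, identity (7) gives $0\le G(\alpha)-G(b)$, so $\alpha=b$. Hence $\chi_\infty\ge b$ everywhere, and then $\chi_\infty\ge f(b)>b$. ∎

On the lattice, planes with a simple rational slope can lock in just as horizontal ones do. The next lemma treats them together.

**Lemma 5.** *Let $F>F_*$. There are integers $\nu\ge1$ and $\rho>\ell\ge D$, independent of $R$, and numbers $b_q\in[0,1)$ indexed by $Q=(R/\nu)\mathbb Z^D$, with the following properties.*

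*(a) For each $p_0>0$ there are $t,c$ such that a plane with slope at distance at least $p_0$ from $Q$ is lifted by 4 at a given site in time $t$, with probability at least $1-e^{-cR^D}$.*

*Now fix $q\in Q$. Say that a field has level $n$ at $x\in\mathbb Z^D$ if it is at least $q\cdot y+b_q+n$ at all sites $y\in B(x,\ell)$. Say that it has level $n$ around $x$ if it has that level at all points of $\mathbb Z^D$ within sup-distance $\rho$ of $x$.*

*(b) On an event of probability at least $1-e^{-cR^D}$, any field with level $n-1$ around $x$ and level $n$ at $x$ acquires level $n$ at the neighbours of $x$ in $\mathbb Z^D$ within time $\rho$.*

*(c) On an event of probability at least $e^{-C_0R^D}$, called a nucleus, any field with level $n-1$ around $x$ acquires level $n$ at $x$ within time $\rho$.*

*The events in (b) and (c) are decreasing in the $\xi$'s and depend only on the disorder in $B(x,\rho)$.*

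*Proof.* Let $5\delta=F-F_M$, let $X$ be a standard exponential variable, and put

$$f(w)=E\,m(w-\delta X)+F-2\delta .$$

This function satisfies the hypotheses of Lemma 4 with $\mu=2\delta$, and $f\le m+F-2\delta$. Fix a bounded region, a bounded time and deterministic initial data. By (6) and a union bound, with probability at least $1-e^{-cR^D}$ the iterates of $\mathcal T$ there dominate those of

$$\psi\mapsto\max(\psi,\ Jf(\psi)+\delta).\tag{8}$$

*Slopes far from $Q$.* Let $\hat J(p)$ be the $J$-average of $e^{2\pi ip\cdot y}$. It is uniformly small when $\operatorname{dist}(p,R\mathbb Z^D)$ is large. Indeed, one can then find a short lattice vector $z$ with $p\cdot z\in[\frac14,\frac34]$ modulo 1. Shifting by $z$ multiplies $\hat J(p)$ by $e^{2\pi ip\cdot z}$, but changes the weights little in $\ell^1$ because $j$ is uniformly continuous.

Approximate $\gamma$ within $\delta$ by a trigonometric polynomial with the same mean and of degree $n_0$, and put $\nu=n_0!$. For a plane $a$ of slope $p$,

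$$Jf(a)-a=J\gamma(a)\ge\delta-C\max_{1\le k\le n_0}|\hat J(kp)|.$$

The right side is non-negative once $\operatorname{dist}(p,Q)$ exceeds a constant $L_0$. Each step of (8) then raises the plane by at least $\delta$.

*Slopes near $Q$.* Write $\psi=q\cdot y+\chi$ with $q\in Q$. Modulo 1, the phase $q\cdot y$ is periodic on the scale of $\nu$ lattice spacings, and equidistributed over the multiples of $1/\nu'$ for some divisor $\nu'$ of $\nu$. Thus $Jf(\psi)-q\cdot y$ is a Riemann sum for $j*f_q(\chi)$, where

$$f_q(w)=w+\frac1{\nu'}\sum_{k=1}^{\nu'}\gamma(w+k/\nu').$$

There are finitely many functions $f_q$, and each satisfies the hypotheses of Lemma 4. Let $b_q\in[0,1)$ be a corresponding point $b$.

The initial data $\chi$ used below are planes of bounded slope, or functions constant inside and outside a fixed ball. For these and their first few iterates the Riemann sums converge uniformly. The spare $\delta$ in (8) absorbs the error, so (8) dominates the map $\mathcal C$ built from $f_q$.

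Lemma 4(i) now proves (a) for $p_0\le|p-q|\le L_0$. The time is uniform by compactness, since $\mathcal C^ta(0)$ is continuous in $a$ and non-decreasing in $t$.

*Steps.* By Lemma 4(ii) and compactness of the unit sphere, there is a time $t_0$ in which any half-space at height $b_q+n$ advances by 2 over a background at height $b_q+n-1$. Take $\ell\ge\max(t_0^2,D)$. Let $\ell<|y-x|\le\ell+1$, and let $e$ be the unit vector from $y$ to $x$. The part of the half-space $\{z:(z-y)\cdot e\ge2\}$ lying in $B(y,t_0)$ is contained in $B(x,\ell)$, because $(\ell-1)^2+t_0^2\le\ell^2$. So the ball grows to radius $\ell+1$ in time $t_0$. This proves (b) for any $\rho\ge\ell+1+t_0$.

*Nuclei.* Let $2\epsilon=F-\xi_-$ and take also $\rho\ge\ell+\lceil1/\epsilon\rceil$. Require that $\xi_y(k)\le F-\epsilon$ for all $y\in B(x,\rho)$ and $|k-q\cdot y-n|\le g+2$. This constrains $O(R^D)$ variables, each with fixed positive probability. It implies $S_y(w)+F\ge w+\epsilon$ at the relevant heights, so the plane of level $n-1$ rises by $\epsilon$ per step. ∎

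### 3.3 Rare obstacles

An interface is forced through any obstacle where it is sufficiently convex. I therefore compare it with a profile that has a trench at each obstacle.

Fix $\kappa\ge1$ such that $\frac12(\kappa-1)$ times the $J$-average of $(y\cdot e)^2$ is at least $B$, for all unit vectors $e$ and all large $R$. Take positive integers $K,N,t$, a number $h\in(0,t]$ and a width $r\ge t$. Let $W\le0$ be the even $C^1$ function such that:

- $W''=\kappa$ for $|s|<2r$;
- $W''=-1/(Kt^2)$ beyond, until $W'$ vanishes;
- $W=0$ from there on.

The derivative $W'(s)$ has the sign of $s$ or vanishes, and $|W'|\le2\kappa r$. For a plane $a$, a unit vector $e$ and $\sigma\in[0,1]$, put

$$V=a+\sigma|x\cdot e|,\qquad\psi=V+\sum_{i=1}^KW(x\cdot e-s_i).$$

Then $V-\Delta\le\psi\le V$, where $\Delta=4(\kappa Krt)^2$.

Given a bounded set $\mathcal P$ of slopes, fix a minimal $1/(8t)$-net in it. The *test planes* at $x$ are those whose slope is in the net and whose value at $x$ is a multiple of $\frac14$ within $2Nt+\Delta+1$ of $a(x)$. Call $x$ *bad* if some test plane is not lifted by $h+1$ at $x$ in time $t$. This definition does not involve the positions $s_i$.

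**Lemma 6.** *Suppose that every site of $B(0,Nt)$ outside the slabs $|x\cdot e-s_i|\le r$ is not bad and has $\nabla\psi(x)\in\mathcal P$. Then*

$$\mathcal T^{nt}V(0)\ge V(0)+nh-\Delta\qquad(0\le n\le N).$$

*Proof.* By locality and induction, it is enough to show that $\mathcal T^t(\psi+nh)(x)\ge\psi(x)+(n+1)h$ for $n<N$ and $x\in B(0,Nt)$.

If $x$ is in a slab, then $J\psi-\psi\ge B$ on $B(x,t-1)$, by the choice of $\kappa$ and the convexity of $V$. Each step gains one unit, and the total gain is $t\ge h$.

Otherwise, note that the sum of the trenches has second derivative at least $-1/t^2$. On $B(x,t)$, the function $\psi$ therefore lies above its tangent plane at $x$ lowered by $\frac12$. Take a test plane with slope within $1/(8t)$ of $\nabla\psi(x)$, and with value at $x$ between $\frac34$ and $1$ below $\psi(x)+nh$. It lies below $\psi+nh$ on $B(x,t)$, and it is lifted by $h+1$. ∎

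Iterating this lemma gives a finite-time criterion, by a multiscale argument in the spirit of [12,13].

**Lemma 7.** *Let $A=60D+66$. There is a constant $T_{\min}$ with the following property. If for some $T\ge T_{\min}$ each plane is lifted by 4 at the origin in time $T$ with probability at least $1-(RT)^{-A}$, then almost surely $\liminf u(0,t)/t\ge1/(\tau T)$.*

*Proof.* Put $T_0=T$, $h_0=3$, $T_{k+1}=T_k^6$ and $h_{k+1}=T_k^5(h_k-1)$. The ratio $h_k/T_k$ decreases by $1/T_k$ at step $k$, so it stays in $[1/T,1]$. I claim that each plane is lifted by $h_k+1$ in time $T_k$ with probability at least $1-(RT_k)^{-A}$.

Assume this for $t=T_k$, and let $a$ have slope $p$. In Lemma 6 take any $e$ and

$$K=11,\quad r=2t,\quad N=t^{29},\quad h=h_k,\quad\sigma=0,\quad\mathcal P=\{p+se:|s|\le44\kappa t\}.$$

There are at most $Ct^{32}$ test planes per site and $CR^Dt^{30D}$ sites. The expected number of bad sites is therefore at most $(Rt)^{-A/2}$.

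Sites more than $2t$ apart are bad independently. So the probability of finding twelve bad sites at mutual distances greater than $2t$ is at most $(Rt)^{-6A}\le(RT_{k+1})^{-A}$. Otherwise eleven slabs cover all bad sites, and

$$\mathcal T^{nt}a(0)\ge a(0)+nh_k-Ct^4\qquad(n\le t^{29}).\tag{9}$$

Taking $n=t^5$ proves the claim for $k+1$.

By the Borel–Cantelli lemma, (9) holds almost surely for $a\equiv F$ and all large $k$. The windows $[T_k^5,T_k^{30}]$ cover all large times, and in each of them the error $CT_k^4$ is negligible. Now use (5). ∎

### 3.4 Solution for $D\ge2$

Let $F>F_*$ and $T=\lceil e^{3C_0R^D}\rceil$. I check the hypothesis of Lemma 7 for an arbitrary plane $a$ of slope $p$. Together with Proposition 1, this proves the limit in Theorem 2 and the lower bound in (4).

The following remark is used twice. Suppose that a site is a "defect" with probability at most $C'e^{-cR^D}$, according to the disorder within a fixed distance $t$. The expected number of $(K+1)$-tuples of defects at mutual distances greater than $2t$, lying in some ball of fixed radius $\Lambda$ centred in $B(0,T)$, is at most

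$$CT^D\big(R^De^{-cR^D}\big)^{K+1}.$$

Choose $K$ with $Kc>(3D+4A)C_0$. Then, except with probability $o((RT)^{-A})$,

$$\text{the defects in each such ball are covered by $K$ balls of radius $2t$.}\tag{10}$$

The number $K$ does not depend on $\Lambda$ or $C'$, which may therefore be chosen afterwards.

**Slopes with $\operatorname{dist}(p,Q)\ge p_0$.** Here $p_0>0$ is any constant. Take $t\ge3$ and $c$ from Lemma 5(a), and $K$ as above. Let $q$ be a point of $Q$ nearest to $p$, and choose $e\perp p-q$, which is possible since $D\ge2$. For large $R$ the segment $\mathcal P=\{p+se:|s|\le4\kappa Kt\}$ stays at distance at least $p_0$ from $Q$.

Take $h=3$, $r=2t$, $\sigma=0$ and $N=\lceil(\Delta+4)/3\rceil$. By (10), $K$ slabs cover the bad sites. Lemma 6 then lifts $a$ by 4 in the bounded time $Nt$.

**Slopes with $|p-q|<p_0$ for some $q\in Q$.** The constant $p_0$ will be fixed below. After an integer shift, $a(0)\in[2,3)$, and the aim is to reach height 7 at the origin. The plane $a$ has level 0 within distance $1/p_0-\ell$ of some coordinate half-axis, say the positive $x_1$ axis. I bring many layers from distant nuclei along this axis, pile them around the origin, and close the remaining hole with Lemma 6.

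*Constants.* Take $t\ge\max(\rho,3)$ from Lemma 5(a), applied with distance $1/\rho$. Choose $K$ for the smaller of the rates $c$ in (a) and (b). For an integer $r\ge2t$, let $\Delta=4(\kappa rt)^2$ be the bound for a single trench, and put

$$N=\lceil(\Delta+r+7)/3\rceil,\qquad k=Nt,\qquad\lambda=10Ktk.$$

Define $r_0=2t$ and $r_{i+1}=3\lambda(r_i)$. Call a site a defect if, for some $r\in\{r_0,\dots,r_{2K}\}$, one of the following holds:

- It belongs to $\mathbb Z^D$, and the event of Lemma 5(b) fails there for some level $1\le n\le k$.
- It is bad for a single trench, with $h=3$, $e=e_1$ and
$$V(y)=q\cdot y-r+|y_1|/\rho,\qquad\mathcal P=\{q+se_1:\ 1/\rho\le|s|\le1+2\kappa r\}.$$

Only a bounded number of events is involved at each site, so (10) applies, with $\Lambda$ larger than all the bounded distances below. Each covering ball meets at most two of the $2K+1$ shells $r_i<|x|_\infty\le r_{i+1}$. One shell is therefore free of defects. Let $r$ be its inner radius, and let $N,k,\lambda$ take the corresponding values.

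*A path to the nuclei.* Call a point of $\mathbb Z^D$ *clear* if its sup-distance to every defect exceeds $k\rho$. Let $I=\lceil e^{2C_0R^D}\rceil$, and consider the squares $\Sigma_i=[i\lambda,(i+1)\lambda]\times[0,\lambda]$, $1\le i\le I$, in the $(x_1,x_2)$ plane of $\mathbb Z^D$.

Since $\lambda>K(2k\rho+4t+1)$, property (10) gives a clear column in each $\Sigma_i$ and a clear row in each $\Sigma_i\cup\Sigma_{i+1}$. The shell $\Omega=\{r+k\rho<|x|_\infty\le2\lambda\}$ is clear and contains $\Sigma_1$. It is connected because $D\ge2$. Let $\Gamma$ be the union of $\Omega$, these rows and columns, and all entirely clear squares. It is a connected set of clear points.

For a fixed value of $r$ and a fixed level $n$, consider the event that $\Sigma_i$ is entirely clear and has a nucleus for level $n$ at its first corner. Both conditions are decreasing, so by Harris's inequality the probability is at least $\frac12e^{-C_0R^D}$. These events are independent when $i$ runs over multiples of 10. A union bound over $r$ and $n$ shows that $\Gamma$ contains a nucleus for every level $1\le n\le k$, except with doubly exponentially small probability.

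*The layers.* Let $\Gamma_n$ be the set of points of $\mathbb Z^D$ within sup-distance $(k-n)\rho$ of $\Gamma$. It is connected and free of defects, and its $\rho$-neighbourhood is $\Gamma_{n-1}$. The sets $\Gamma_0$ and $\{|x|_\infty\le2\lambda\}$ lie within a bounded distance of the half-axis. Fix $p_0$ so small that $a$ has level 0 on both, for every possible $r$.

Once level $n-1$ holds on $\Gamma_{n-1}$, a nucleus creates level $n$, and Lemma 5(b) spreads it over $\Gamma_n$. All $k$ layers are complete after a time $O(I)$.

*The hole.* A point with $r+n\rho<|x|_\infty\le2\lambda$ belongs to $\Gamma_n$. Hence the field is now at least $V$ throughout $B(0,Nt)$. All defects in this ball lie in the slab $|y_1|\le r$. With one trench at $s_1=0$, the slope of $\psi$ outside the slab belongs to $\mathcal P$, since $W'(s)$ does not have the opposite sign to $s$. Lemma 6 raises the origin to at least $-r+3N-\Delta\ge7$. The total time is $O(I)\le T$, as required.

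**The two sides of $F_{MF}$.** If $F>F_{MF}$, then $Jm(a)+F\ge a+F-F_{MF}$ for every plane. By (6), Lemma 7 applies with $T$ independent of $R$.

If $F<F_{MF}$, choose $w_0>B$ with $m(w_0)+F<w_0$. Put $w_n=w_0+nL$, with an integer $L>2g+2$. Call $x$ *weak for $n$* if $JS(w_n)(x)+F>w_n$. This has probability at most $e^{-cR^D}$, and different values of $n$ involve disjoint sets of variables.

If $w(y,t-1)\le w_n$, then $u(y,t)\le S_y(w_n)$. So if $w(x,t)>w_n$, either $x$ is weak for $n$, or $w(y,t-1)>w_n$ for some $y\in B(x,1)$. Trace this alternative backwards, passing from $n$ to $n-1$ at each weak site. The event $w(0,t)>w_N$ then yields a chain $0,x_N,\dots,x_1$ of total length at most $t$, with $x_n$ weak for $n$.

For $0<\beta<1$, the expected number of such chains is at most

$$e^{\beta t}\Big(e^{-cR^D}\sum_xe^{-\beta|x|}\Big)^N\le e^{\beta t}\big(CR^D\beta^{-D}e^{-cR^D}\big)^N.$$

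With $\beta=e^{-cR^D/(2D)}$ and $N=\lceil\beta t\rceil$, this is at most $e^{-\beta t}$. Hence $\limsup u(0,t)/t\le L\beta$ almost surely, which completes the proof of Theorem 2. ∎

### 3.5 The case of a line

For $D=1$ a step cannot go round an obstacle, so the frequencies of nuclei and obstacles must be compared. Let the disorder be uniform. In this subsection the constants are also independent of a small parameter $\delta$, which is fixed before $R\to\infty$.

*The cost of a small shift.* Replace the uniform density by $(1+\epsilon\xi/g)/(2g)$. This changes $\Phi$ into $\Phi-\epsilon\Phi(1-\Phi)$. All the probabilities $P(M<w-k)$ move in the same direction, and the one with $w-k\in[-\frac12,\frac12)$ moves by at least $c|\epsilon|$. So $m(w)$ is shifted by at least $c|\epsilon|$, uniformly in $w$.

If $n$ variables are modified, the Cauchy–Schwarz inequality shows that an event of new probability at least $\frac12$ has original probability at least $\frac14(1+\epsilon^2/3)^{-n}$. Now take finitely many deterministic profiles $\psi$ on an interval of length $O(1/\delta)$, all within a bounded distance of one plane. Then $n=O(R/\delta)$. Choose $|\epsilon|$ of order $\delta$ and apply (6) under the new law. This gives

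$$P\big(JS(\psi)\ge Jm(\psi)+\delta\ \text{ on the interval, for all these }\psi\big)\ge e^{-C_1\delta R}.\tag{11}$$

The same bound holds for the inequalities $JS(\psi)\le Jm(\psi)-\delta$.

**Motion below $F_{MF}$.** Take the constants of Lemma 5(a,b) at the force $(F_M+F_{MF})/2$, with $p_0=1/(10\rho)$. By monotonicity they also serve at $F=F_{MF}-\delta/2$.

Apply (11) to $\lceil2/\delta\rceil$ parallel planes spaced by $\delta/2$. On that event each plane is raised to the next in one step. Nuclei, now of size $O(1/\delta)$, thus have probability at least $e^{-C_1\delta R}$. Put $I=\lceil e^{2C_1\delta R}\rceil$ and $T=\lceil e^{3C_1\delta R}\rceil$.

Slopes at distance at least $p_0$ from $Q$ are covered by Lemma 5(a). For the others, normalize $a(0)\in[2,3)$, so that level 0 holds on a half-line, say $[-7\rho,\infty)$. Except with probability $CIe^{-cR}$, no event of Lemma 5(b) fails in $[-4I,4I]$ for levels $1,\dots,7$, and $[I,2I]$ contains a nucleus for each of these levels.

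Level $n$ then spreads over $[-(7-n)\rho,\,3I+(7-n)\rho]$, and the origin reaches height 7 in time $O(I)\le T$. For small $\delta$ the failure probability is less than $(RT)^{-A}$. Lemma 7 gives $F_{\rm bal}\le F_{MF}-\delta/2$.

**Pinning above $F_M$.** I first construct a nearly stable step. Let $b$ minimize the periodic function $\int_0^w(\varphi-F_M)\,dm$. Then $\varphi(b)=F_M$. Since $\varphi$ is piecewise polynomial and constant on no interval, $\varphi>F_M$ on some interval $(b,w_*]$. Put $f=m+F_M-\delta$.

Start from the profile equal to $b$ for $s<0$ and to $w_*+1$ for $s\ge0$. Iterate $\psi\mapsto\max(b,j*f(\psi))$ on an interval $[0,L]$, leaving the rest unchanged. The iterates decrease to a limit $\psi$ which is non-decreasing in $s$.

Apply Lemma 4(ii), in its capped form, to $w\mapsto-f(-w)$. It shows that for $L=\infty$ the iterates equal $b$ on $[0,1]$ after finitely many steps. By locality the same holds for some finite $L$. For this $L$ one has $j*f(\psi)\le\psi$ on the whole line. On $[0,L]$ this is the fixed-point equation, and outside it follows from $f(b)\le b$ and $f(w_*+1)\le w_*+1$.

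Modify this profile in three ways.

1. Round it up to a grid of $O(1/\delta)$ heights, of mesh at most $\delta$, containing $b$, $w_*$ and $w_*+1$.
2. On $s<-2$, replace it by a staircase rising leftwards from $b$ to $w_*$ through the grid, with plateaux of length 2.
3. Shorten to length 2 every bounded plateau that is longer.

The first two changes cost $O(\delta)$ in force, because $m$ is Lipschitz and $\varphi\ge F_M$ on $[b,w_*]$. The third creates no new pattern in a window of length 2. The result is a step from $w_*$ to $w_*+1$, of width $O(1/\delta)$, with $j*m(\psi)+F_M\le\psi+C\delta$. For large $R$ the same inequality holds with $J$, after increasing $C$.

Set $F=F_M+\delta$, and call a profile *stable at $x$* if $JS(\psi)(x)+F\le\psi(x)$. By the reversed form of (11), with a multiple of $\delta$, any integer translate of the step or of its mirror image is stable within distance 1 of its transition zone with probability at least $e^{-C_2\delta R}$. By (6), a constant $w_*+n$ is unstable at a given site with probability at most $e^{-cR}$. Here $c$ is independent of $\delta$ because $\varphi(w_*)>F_M$. Choose $\delta$ with $C_2\delta<c/4$.

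Cut the line into intervals of length $\lceil e^{cR/2}\rceil$. Declare $(i,n)$ open if the following two conditions hold:

- The constants $w_*+n$ and $w_*+n\pm1$ are stable throughout the $i$-th interval.
- That interval contains, at distance more than 1 from its ends, stable steps from $w_*+n$ to each of $w_*+n\pm1$.

The probability of being open tends to one as $R\to\infty$, and the range of dependence in $(i,n)$ is bounded. Such a field dominates independent site percolation with density tending to one [16]. At high enough density there is almost surely a positive integer function $n(i)$, with $|n(i+1)-n(i)|\le1$, such that every $(i,n(i))$ is open [17]. This use of Lipschitz percolation for pinning follows [10].

Joining the corresponding plateaux and steps gives a profile $\Psi$ which is stable everywhere. By vertical translation invariance we may take $\Psi\ge g$. Then $\bar u=S(\Psi)$ is non-negative and satisfies $J\bar u+F\le\Psi\le\bar u+\xi(\bar u)$. It does not move under (1), so $u\le\bar u$ at all times. Thus $F_{\rm pin}\ge F_M+\delta$, and Theorem 3 is proved. ∎

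The transition of the infinite-range model is therefore a spinodal. For uniform disorder, $F=0$ and $g_c<g<g_M$, that model is pinned, while an interface with $D\ge2$ and sufficiently large finite range moves with positive velocity. The point where [3] finds the square-root law survives as the boundary between velocities of order one and velocities exponentially small in $R^D$. The lattice is responsible for the gap, since $F_{MF}-F_M$ comes entirely from the periodic modulation of $\varphi$.

These arguments give neither the rate of convergence in $R$ nor the velocity exponent at the true threshold, and for $D=1$ they do not show that the threshold has a limit. For the untruncated $1/r^2$ kernel of the contact line, only Proposition 1 is proved.
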